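\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RR}{{\mathcal R}}

\begin{document}

\title{Seiberg-Witten invariants of arbitrary orbifolds in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Seiberg-Witten invariants of a closed oriented orbifold of dimension $3$ or $4$ are those of its underlying space, whatever the singular set. In dimension $4$ this holds for the Bauer-Furuta invariant, and for $3$-orbifolds with $b_1=0$ it holds for the Floer spectrum. As an application, we identify the invariants defined by the symmetric solutions of a finite group action.
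\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, oriented $3$-orbifold, with underlying $3$-manifold $|Y|$ and set of $Spin^c$-structures $S_Y$. Its singular set $\Sigma Y$ is a disjoint union of circles and trivalent graphs, labelled with multiplicities. W.~Chen \cite{C} proved that if $\Sigma Y$ has no vertices and $b_1\geq 1$, then erasing a component of $\Sigma Y$ does not change the Seiberg-Witten invariant, which is therefore that of $|Y|$. We remove both hypotheses.

\begin{thm}\label{t3}
Let $Y$ be any closed, connected, oriented $3$-orbifold.
\begin{enumerate}
\item $S_Y$ is non-empty if and only if each vertex of $\Sigma Y$ has type $(2,2,\alpha)$ with $\alpha$ odd. In that case, deleting the odd edges which end at vertices leaves a link, say with multiplicities $\alpha_1,\dots,\alpha_k$. There is a canonical map $\phi:S_Y\to S_{|Y|}$, each fibre of which has $\alpha_1\cdots\alpha_k$ elements.
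\item If $b_1\geq 1$, then $SW_Y(\xi)=SW_{|Y|}(\phi(\xi))$ for all $\xi\in S_Y$.
\item If $b_1=0$, then for all $\xi\in S_Y$ the $S^1$-equivariant Floer spectra $SWF(Y,\xi)$ and $SWF(|Y|,\phi(\xi))$ are equivalent, up to formal suspension by a multiple of $\C$.
\end{enumerate}
\end{thm}

Part (2) is the case $X=S^1\times Y$ of a theorem about all $4$-orbifolds. Here the singular surfaces may have any genus and self-intersection, may be non-orientable, and may meet one another.

\begin{thm}\label{t4}
Let $X$ be a closed, connected, oriented $4$-orbifold with $S_X\neq\emptyset$. The underlying space $|X|$ is naturally an orbifold with only isolated singular points, and there is a canonical surjection $\phi:S_X\to S_{|X|}$ such that the Bauer-Furuta invariants satisfy
$$
BF_X(\xi)=BF_{|X|}(\phi(\xi)),\qquad \forall \xi\in S_X.
$$
If $b_2^+\geq1$, the Seiberg-Witten invariants of $(X,\xi)$ and $(|X|,\phi(\xi))$ agree, in each of the two chambers when $b_2^+=1$.
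\end{thm}

\begin{rem}
(1) The same homology orientation is used on both sides. When $b_1(Y)=1$, so is the same orientation of $H^1(|Y|;\R)$. The equality of Bauer-Furuta invariants includes an identification of the index bundles of the two Dirac operators.

(2) The map $\phi$ is constructed in Section 2, and formula \eqref{c1} gives its effect on first Chern classes. For a link it is the composite of the maps in \cite{C}.

(3) The singular points of $|X|$ are the points where it is not a topological manifold, so nothing further can be erased. The space $|X|$ is a smooth manifold exactly when each local group of $X$ is generated by rotations which fix a plane; compare \cite{La}.

(4) The invariants of $3$-orbifolds with singular set a link were defined by Baldridge \cite{Bal}. For such orbifolds Wong constructed a Turaev torsion and a Heegaard Floer type group \cite{W1,W2}, and D.~Lin a monopole Floer homology \cite{Lin}. In dimension $4$, Fukumoto and Furuta \cite{FF} used finite-dimensional approximation on orbifolds with isolated singularities, and LeBrun \cite{Le} applied the equations to orbifolds singular along a surface. The comparison theorem in \cite{C} rests on gluing along $3$-tori, which is not available at a vertex or along a general surface.

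(5) By \cite{LM1}, part (3) shows that the Borel homology of $SWF(Y,\xi)$ is the monopole Floer homology of $(|Y|,\phi(\xi))$, up to a shift of grading. We do not compare absolute gradings, and we prove no statement about Floer homology when $b_1>0$.
\end{rem}

The two theorems apply to finite group actions. The signed count of invariant solutions on a $4$-manifold is called the \emph{reduced} Seiberg-Witten invariant; it enters the localization formulas of Baraglia \cite{Bar}, and for branched double covers it goes back to Ruan and Wang \cite{RW}. In dimension $3$, Kang, Park and Taniguchi \cite{KPT} defined orbifold Floer spectra of a knot in $S^3$ as fixed-point spectra of its prime cyclic branched covers.

\begin{cor}\label{cor}
Let a finite group $G$ act smoothly and effectively on a closed, connected, oriented manifold $\tilde X$, preserving the orientation. Suppose the action is lifted to a $Spin^c$-structure, and let $\xi$ be the induced structure on the orbifold $X=\tilde X/G$.
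\begin{enumerate}
\item If $\dim\tilde X=4$, $b_1(\tilde X)=0$ and $b_2^+(X)\geq1$, the reduced Seiberg-Witten invariant is $SW_{|X|}(\phi(\xi))$.
\item If $\tilde X$ is a rational homology $3$-sphere, the $G$-fixed part of its Floer spectrum is a formal suspension of $SWF(|X|,\phi(\xi))$. In particular, the orbifold Floer spectra of every knot in $S^3$ are spheres.
\end{enumerate}
\end{cor}

For double covers, compare (2) with the rank one theorem of Iida and Taniguchi \cite{IT}.

The proofs rest on one inequality. Rounding off a cone of angle $2\pi/\alpha$ creates total curvature $2\pi(1-1/\alpha)$. Removing the holonomy of the determinant line bundle around the cone point creates a magnetic flux, and for the structure $\phi(\xi)$ this flux is at most $2\pi(1-1/\alpha)$ in absolute value. If both are done at once, the curvature term in the Weitzenb\"ock formula stays bounded below, and one can pass to the limit. Smoothing a cone of angle less than $2\pi$ under a lower scalar curvature bound is a known technique; see Li and Mantoulidis \cite{LiM}. We also borrow the logarithmic interpolation of \cite{BH}, the slow isotopies of \cite{GL}, and the use of measurable metrics in Hodge theory from \cite{DS}.

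Section 2 constructs $\phi$ and proves Theorem \ref{t3}(1). Section 3 smooths the metric and the connection, and Section 4 treats limits of Dirac operators. Theorem \ref{t4} and Theorem \ref{t3}(2) are proved in Section 5, and Theorem \ref{t3}(3) in Section 6. Section 7 contains examples and the proof of Corollary \ref{cor}.

\section{The map $\phi:S_X\to S_{|X|}$}

In this section $X$ is a compact, effective, oriented orbifold of dimension $n=3$ or $4$. It may have a boundary, near which all data are products. A $Spin^c$-structure is an orbifold principal $Spin^c(n)$-bundle lifting the frame bundle. In particular, it lifts each local group homomorphically to $Spin^c(n)$.

\begin{defn}
A closed subset $\Sigma\subset X$ is an \emph{axis} if each of its points has a chart $(\R^{n-2}\times\C)/G$ in which $G$ acts linearly preserving the two factors, $\Sigma$ is the image of $\R^{n-2}\times 0$, and the elements acting trivially on $\R^{n-2}$ form a group $\Z_\alpha$ with $\alpha\geq2$.
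\end{defn}

A metric $g$ gives a tubular neighborhood of $\Sigma$ with fibres $\C/\Z_\alpha$. Let $(r,\theta)$ be polar coordinates in a fibre, with $\theta$ of period $2\pi$. Declaring these to be smooth polar coordinates defines an orbifold $X'$ on the same space, with local groups $G/\Z_\alpha$ along $\Sigma$. We say that $X'$ is obtained by \emph{erasing} $\Sigma$. By uniqueness of tubular neighborhoods it is independent of $g$ up to diffeomorphism. The normal connection extends $d\theta$ to an angular form $\vartheta$, and $d\vartheta$ is pulled back from $\Sigma$. The sign of $\vartheta$ depends on a local co-orientation of $\Sigma$.

By a \emph{weight} on $\Sigma$ we mean a locally constant function $m$ of a point of $\Sigma$ and a co-orientation in a chart, which changes sign with the co-orientation and takes values in
$$
\{1-(2\beta+1)/\alpha \;:\; \beta=0,1,\dots,\alpha-1\}.
$$
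Thus $m\vartheta$ is a globally defined form on the punctured tubular neighborhood, $m\Sigma$ is a real cycle, and
\begin{equation}\label{key}
|m|\leq 1-1/\alpha .
\end{equation}

\begin{lem}\label{bij}
There is a canonical bijection $\xi\mapsto(\xi',m)$ from $S_X$ to the product of $S_{X'}$ with the set of weights on $\Sigma$. The structures $\xi$ and $\xi'$ agree off $\Sigma$, and in real cohomology
\begin{equation}\label{c1}
c_1(\det\xi')=c_1(\det\xi)+PD(m\Sigma).
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a unitary connection on $\det\xi$. In a chart of $X'$, away from $\Sigma$, write the spinor bundle as $S=S_0\otimes L$, where $S_0$ comes from the spin structure of the chart and $L^2=\det\xi$. Consider holonomy around a meridian of radius $r$, as $r\to0$. That of $S$ converges to the action of a generator of $\Z_\alpha$, so its $\alpha$-th power tends to $1$. That of the Levi-Civita connection converges to rotation by the angle defect $2\pi(1-1/\alpha)$. Since the spin structure extends over the normal disc, the limiting eigenvalues on $S_0$ are $e^{\pm\pi i(1-1/\alpha)}$. Hence the holonomy of $L$ converges to $e^{\pi i m}$, where $m\in(-1,1]$ and $\alpha m\equiv\alpha-1\pmod 2$. This says that $m$ is a weight. It is independent of $g$ and $B$, as its set of possible values is discrete.

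We use the following fact. Suppose a Hermitian line bundle with connection is given on the complement of $\R^{n-2}$ in a ball, its curvature extends smoothly, and its limiting holonomy is trivial. Then the bundle and the connection extend smoothly, in a unique way. Indeed, after a smooth primitive of the curvature is subtracted from the connection there is a parallel unit section, and this section is smooth in any extension.

Now take $B$ with curvature pulled back from $\Sigma$ near $\Sigma$. Such connections exist and form a convex set. Let $b(r)$ be a cut-off function equal to $1$ near $0$, and put
$$
B'=B+im\,b(r)\,\vartheta .
$$
Near $\Sigma$ the curvature of $B'$ is again pulled back from $\Sigma$, hence smooth on $X'$, and $L$ now has trivial limiting holonomy. So $L$ extends. By uniqueness the local extensions patch together and the local groups act on them. This defines $\xi'$, and by convexity its isomorphism class does not depend on the choices.

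Conversely, given $\xi'$ and a weight $m$, subtract $imb\vartheta$ from a connection on $\det\xi'$ of the same kind. The congruence $\alpha m\equiv\alpha-1$ makes the limiting holonomy of $S$ trivial in the charts of $X$, so the same fact extends the structure over $X$. The two constructions are inverse to each other. Formula \eqref{c1} follows because $\frac{i}{2\pi}(F_{B'}-F_B)$ is supported in the tube and has integral $m$ on a normal disc.
\end{proof}

For a circle in a $3$-orbifold, the structure is unchanged outside the tube and its relative Chern number on a normal disc changes by $1-(2\beta+1)/\alpha$. So $\xi\mapsto\xi'$ is the map of \cite[Definition 2.4]{C}.

A point of a $4$-orbifold is called \emph{special} if its local group fixes no non-zero vector. Special points are isolated.

\begin{lem}\label{groups}
Suppose $S_X\neq\emptyset$ and $X$ has no special points. Then each local group is a cyclic subgroup of $SO(3)$, or a dihedral subgroup of order $2\alpha$ with $\alpha$ odd. Any orbifold with these local groups becomes a manifold after erasing two axes in succession.
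\end{lem}

\begin{proof}
The local groups lie in $SO(3)$. Every finite subgroup not on the list contains half-turns about two perpendicular lines. Their lifts to $Spin^c(n)$ anticommute, so such a group has no homomorphic lift.

A dihedral group on the list acts on $\R\times\C$ through $\Z_\alpha$ and $(t,z)\mapsto(-t,\bar z)$. Hence the closure of the set of singular points with local group of odd order is an axis. Erasing it turns each dihedral group into the $\Z_2$ generated by a half-turn. All local groups are then cyclic, and the remaining singular set is a second axis.
\end{proof}

Without special points, we define $\phi:S_X\to S_{|X|}$ by applying Lemma \ref{bij} to these two axes.

\begin{proof}[Proof of Theorem \ref{t3}(1)]
Necessity is Lemma \ref{groups}. Assume the condition on the vertices. The first axis consists of circles and of arcs joining vertices. The local group at a vertex reverses the co-orientation of the arc, so the only weight on an arc is $m=0$, which is allowed because $\alpha$ is odd. The second axis consists of circles. A circle of multiplicity $\alpha$ carries $\alpha$ weights. Since $S_{|Y|}\neq\emptyset$, Lemma \ref{bij} gives all the assertions.
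\end{proof}

Now let $X$ be a closed $4$-orbifold with $S_X\neq\emptyset$. A special point with local group $G$ has a neighborhood which is the cone on $Z=S^3/G$. Let $X_0$ be the complement of these open cones. A $G$-equivariant $Spin^c$-structure on $S^3$ has an invariant flat connection on its determinant, and so extends uniquely over the ball. As $b_1(Z)=0$, this gives $S_X=S_{X_0}$.

By Lemma \ref{groups}, $|X_0|$ is a smooth manifold with boundary components $|Z|$. The group $\pi_1(|Z|)$ is the quotient of $G$ by the subgroup generated by the elements with fixed points on $S^3$ \cite{A}. It is finite, so by Perelman's theorem \cite{MT} we have $|Z|\cong S^3/\Gamma$ with $\Gamma\subset SO(4)$ acting freely. Attaching the cones $B^4/\Gamma$ makes $|X|$ an orbifold with isolated singular points. The choice of round metric on $|Z|$ is immaterial. Any two are isometric \cite{R}, and every diffeomorphism of a spherical space form is isotopic to an isometry \cite{Mc}, so the round metrics form a path-connected set. We define $\phi$ as the composite
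$$
S_X=S_{X_0}\longrightarrow S_{|X_0|}=S_{|X|}.
$$
It is onto by Lemma \ref{bij}.

\section{Smoothing the metric and the connection}

A \emph{pair} $(g,B)$ consists of a metric and a unitary connection on $\det\xi$. Its Dirac operator satisfies $D^2=\nabla^*\nabla+\RR$, where $\RR=\frac14s_g+\frac12\rho(F_B)$ and $\rho$ is Clifford multiplication. Using the operator norm on the full spinor bundle, set
$$
w(g,B)=\tfrac14 s_g-\tfrac12|\rho(F_B)|,
$$
so that $\RR\geq w$.

\begin{lem}\label{edge}
Let $\Sigma$ be an axis in a compact orbifold $X$, and let $(g,B)$ be a pair for $\xi$. For each $\delta>0$ there is a smooth pair $(g',B')$ for $(X',\xi')$ with the following properties.
\begin{enumerate}
\item It equals $(g,B)$ outside the $\delta$-neighborhood of $\Sigma$, and $(2\alpha)^{-2}g\leq g'\leq 4g$ off $\Sigma$.
\item $w(g',B')\geq w(g,B)-\delta$ off $\Sigma$.
\item If $n=3$, then $Ric(g')$ has a lower bound independent of $\delta$.
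\end{enumerate}
If $(g,B)$ is a product near the boundary, so is $(g',B')$.
\end{lem}

\begin{proof}
Let $g_\Sigma$ and $B^\flat$ be the pull-backs to the tube of $g|_\Sigma$ and $B|_\Sigma$, where $\det\xi$ is identified with its pull-back by radial parallel transport. Let $K>0$ be a constant, put $f(r)=\sin(\sqrt K r)/(\alpha\sqrt K)$, and work where $\sqrt K r\leq1$. For a non-increasing function $\nu(r)$ with values in $[1,\alpha]$ and $r|\nu'|\leq\frac12$, define
$$
g_\nu=g_\Sigma+\nu^{-2}dr^2+f^2\vartheta^2,\qquad
B_\nu=B^\flat+im\,\frac{\nu-1}{\alpha-1}\,\vartheta .
$$
For $\nu\equiv1$ this is a smooth pair $(g_1,B_1)$ for $(X,\xi)$ near $\Sigma$. If $\nu=\alpha$ near $r=0$, it is a smooth pair for $(X',\xi')$.

The fibres of $g_\nu$ are totally geodesic, with Gaussian curvature
$$
\kappa=\nu^2K+\nu|\nu'|\sqrt K\cot(\sqrt K r).
$$
By \eqref{key}, the vertical component $F^v$ of the curvature of $B_\nu$ satisfies
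$$
|F^v|=\frac{|m|\,\nu|\nu'|}{(\alpha-1)f}\leq\frac{\nu|\nu'|\sqrt K}{\sin(\sqrt K r)} .
$$
Therefore
$$
\kappa-|F^v|\geq\nu^2K-\nu|\nu'|\sqrt K\tan(\sqrt K r/2)\geq K(\nu^2-\nu r|\nu'|)\geq K/2 .
$$
The rest of the curvature of $B_\nu$ is horizontal, and is bounded independently of $K$ and $\nu$. O'Neill's formula gives $s_{g_\nu}=s_{g_\Sigma}+2\kappa-O(f^2|d\vartheta|^2)$. Hence $w(g_\nu,B_\nu)\geq K/4-C_0$, with $C_0$ independent of $K$ and $\nu$. Fix $K$ so that $K/4-C_0\geq\sup w(g,B)$.

In a chart $\Sigma$ is the fixed set of an isometry, so it is totally geodesic. Thus $g_1-g$ vanishes to second order along $\Sigma$, while $B_1-B$ vanishes to first order. Given $\epsilon>0$, choose a logarithmic cut-off $\chi(r)$, equal to $1$ near $0$ and supported in $r\leq\epsilon$, with $r|\chi'|+r^2|\chi''|\leq\epsilon$. Put
$$
g_\chi=g+\chi(g_1-g),\qquad B_\chi=B+\chi(B_1-B).
$$
Then $g_\chi-g=O(\epsilon)$ in $C^1$. Up to $O(\epsilon)$, the second derivatives of $g_\chi$ and the curvature of $B_\chi$ are the convex combinations, with coefficients $1-\chi$ and $\chi$, of those of the two pairs. The same is then true of the Riemann tensor, and
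$$
w(g_\chi,B_\chi)\geq(1-\chi)w(g,B)+\chi\, w(g_1,B_1)-O(\epsilon)\geq w(g,B)-O(\epsilon).
$$
Take $\epsilon$ small. In the region where $\chi=1$, replace $(g_1,B_1)$ by $(g_\nu,B_\nu)$, with $\nu$ decreasing from $\alpha$ to $1$ inside that region. This is compatible with $r|\nu'|\leq\frac12$ because $\int_0 dr/r$ diverges. The resulting pair satisfies (1) and (2).

The curvature of $g_\chi$ is bounded independently of $\epsilon$. If $n=3$, then $g_\nu$ is locally the product of an interval with a positively curved disc. This proves (3). All cut-offs are functions of $r$, so product structures at the boundary are preserved.
\end{proof}

Special points require a second limit. We use the following terms.

\begin{defn}
Let $X$ be a closed orbifold with metric $g$ and regular set $U$. A pair on $U$ is \emph{bounded} if its metric is uniformly equivalent to $g$ and its function $w$ is bounded below. A sequence of bounded pairs \emph{converges boundedly} to a pair if these bounds are uniform and, on each compact subset of $U$, the sequence is eventually equal to that pair.
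\end{defn}

\begin{prop}\label{approx}
Let $X$ be a closed $4$-orbifold and $\xi\in S_X$. There are a smooth pair $(g,B)$ on $X$ and bounded pairs $(g_j,B_j)$, $(g_{jk},B_{jk})$ on $U$ such that
\begin{enumerate}
\item $(g_j,B_j)$ converges boundedly to $(g,B)$;
\item for each $j$, $(g_{jk},B_{jk})$ converges boundedly to $(g_j,B_j)$ as $k\to\infty$;
\item each $(g_{jk},B_{jk})$ extends to a smooth pair for $(|X|,\phi(\xi))$, for a choice of the smooth structure of Section 2.
\end{enumerate}
\end{prop}

\begin{proof}
For a pair $(h,B)$ on a $3$-orbifold, the warped product in dimension $4$ has
\begin{equation}\label{warp}
w(dr^2+f^2h,B)=\frac{w(h,B)-\frac32(f')^2}{f^2}-\frac{3f''}{2f}.
\end{equation}
Near each special point take $g=dr^2+f(r)^2h$ for $r\leq3$. Here $h$ is the unit round metric on $Z$, $f=r$ for $r\leq\frac12$, and $f=1$ for $r\geq2$. Take $B$ to be pulled back there from a flat connection on $Z$, so that $w(h,B)=\frac32$. Let $X_0$ be the complement of the sets $r<2$.

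Let $\delta$ be small. Apply Lemma \ref{edge}, with parameter $\delta/2$, to the two axes of $X_0$ in turn. We obtain a smooth pair on $|X_0|$ whose boundary values satisfy $w(h_\delta,B_\delta)\geq\frac32-\delta$. Extend it over $0<r\leq2$ by $(dr^2+f_\delta^2h_\delta,B_\delta)$, where
$$
f_\delta=(1-\delta\chi(r/\sqrt\delta))f
$$
and $\chi$ is a fixed cut-off, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. By \eqref{warp}, $w>0$ for $r\leq\sqrt\delta/2$, because $\frac32-\delta>\frac32(1-\delta)^2$. For $\sqrt\delta/2\leq r\leq\frac12$ we have $w\geq-C(\delta/r^2+\sqrt\delta/r)$, which is uniformly bounded below. For $r\geq\frac12$ a uniform bound is clear. Letting $\delta\to0$ along a sequence gives (1).

Fix $j$. Near a special point, $(g_j,B_j)$ is the cone on a smooth pair $(\hat h,\hat B)$ on $|Z|$ with $w>\frac32$. Moving $\hat B$ linearly to a flat connection does not decrease $w$. Marques \cite{Mar} proved that the metrics of positive scalar curvature on a closed orientable $3$-manifold form a path-connected space modulo diffeomorphisms, if there are any. So $\hat h$ is joined to a round metric through such metrics. After scaling these down, we get a smooth path $(h_\tau,B_\tau)$ with $w>\frac32$ throughout. It runs from $(\lambda^2h_0,B_0)$ to $(\hat h,\hat B)$, where $h_0$ is unit round, $B_0$ is flat and $\lambda<1$.

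On $(0,\infty)\times|Z|$ consider $(dr^2+r^2h_\tau,B_\tau)$, where $\tau$ is a fixed smooth function of $\epsilon\log r$. We arrange that the pair is the cone on $(\hat h,\hat B)$ for $r\geq1$, and the cone on $(\lambda^2h_0,B_0)$ for small $r$. Then
$$
w=r^{-2}\big(w(h_\tau,B_\tau)-\tfrac32+O(\epsilon)\big),
$$
which is positive for small $\epsilon$. In the innermost region replace $dr^2$ by $\nu^{-2}dr^2$, with $\nu$ decreasing from $1/\lambda$ near $r=0$ to $1$. The warping function $\lambda r$ is then concave in arc length, with slope at most $1$, so $w\geq0$ by \eqref{warp}. Near $r=0$ the metric is the flat metric of $\R^4/\Gamma$.

We now have a smooth pair on $\R^4/\Gamma$ with $w\geq0$. It equals the cone on $(\hat h,\hat B)$ for $r\geq1$, and its metric is uniformly equivalent to that cone. Shrink it by the factor $1/k$ and insert it at the special point. Neither the inequality $w\geq0$ nor the constant of equivalence is affected by scaling. This gives (2) and (3).
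\end{proof}

\section{Limits of Dirac operators}

Let $X$ be a closed $n$-orbifold with metric $g$ and regular set $U$. The singular strata have codimension at least $2$. Hence there are $\chi_k\in C_c^\infty(U)$ with $0\leq\chi_k\leq1$, eventually equal to $1$ on each compact set, such that $\int|d\chi_k|^2\to0$. An unmarked norm is the $L^2$ norm.

Consider a Dirac bundle $E$ over $(U,g')$, where $g'$ is uniformly equivalent to $g$ and $D^2=\nabla^*\nabla+\RR$ with $\RR\geq-C$. Let $\HH$ be the completion of $C_c^\infty(U;E)$ in the norm $\|x\|+\|\nabla x\|$. This norm is equivalent to the graph norm of $D$. By Kato's inequality and the Sobolev inequality on $X$,
\begin{equation}\label{sob}
\|x\|_{L^{2n/(n-2)}}\leq C'(\|x\|+\|Dx\|),\qquad x\in\HH .
\end{equation}
The constants depend only on $C$ and on the constant of equivalence of the metrics.

Every $x\in L^2$ with $\nabla x\in L^2$ on $U$ belongs to $\HH$. Indeed, $x$ is the limit of the bounded sections $\min(1,k/|x|)x$; a bounded $x$ is the limit of $\chi_kx$; and these can be mollified.

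We call $D$ \emph{regular} if it is self-adjoint with domain $\HH$. Suppose the data extend smoothly to a closed orbifold $M$ which contains $U$ with full measure. Then the previous paragraph gives $\HH=L^2_1(M;E)$, so $D$ is regular.

Now let a sequence of such data be given on one Hermitian bundle $E$, with uniform constants. Assume that on each compact subset of $U$ it is eventually equal to data with operator $D_\infty$. (Bundles of spinors or forms for different metrics are identified by the usual pointwise isometries.) We identify the $L^2$ spaces unitarily, multiplying by the square root of the ratio of volume forms. These factors and the Clifford multiplications are uniformly bounded and converge pointwise, so they do not affect convergence in $L^p$ for $p<\infty$.

\begin{lem}\label{limit}
Suppose that each $D_j$ is regular.
\begin{enumerate}
\item If $x_j\in\HH_j$ is bounded, then a subsequence converges in $L^2$ to some $x\in\HH_\infty$, and along it $D_jx_j\to D_\infty x$ weakly.
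\item $D_\infty$ is regular, its resolvent is compact, and $(D_j+i)^{-1}\to(D_\infty+i)^{-1}$ in norm.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{sob} and H\"older's inequality, the $L^2$ mass of $x_j$ near $X\setminus U$ is uniformly small. Rellich's theorem on compact subsets of $U$ then gives a subsequence converging in $L^2$. The limit has $\nabla x\in L^2$, so $x\in\HH_\infty$. Testing against $C_c^\infty(U;E)$ gives the weak convergence. This proves (1).

Let $y_j\to y$ weakly and put $x_j=(D_j\pm i)^{-1}y_j$. By (1), every subsequence has a further subsequence converging in $L^2$ to some $x\in\HH_\infty$ with $(D_\infty\pm i)x=y$. So $D_\infty\pm i$ are onto, and the symmetric operator $D_\infty$ is self-adjoint on $\HH_\infty$. The solution $x$ is then unique, so the whole sequence converges. Thus weak convergence of $y_j$ implies strong convergence of $(D_j+i)^{-1}y_j$ to $(D_\infty+i)^{-1}y$. The same holds for the constant sequence $D_\infty$. This gives compactness and norm convergence.
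\end{proof}

The lemma applies in particular to constant sequences. A bounded pair is called \emph{regular} if its Dirac operator is. By Lemma \ref{limit}(2), all the pairs in Proposition \ref{approx} are regular.

\section{Proof of Theorem \ref{t4} and of Theorem \ref{t3}: case $b_1\geq1$}

Let $X$ be a closed $4$-orbifold with metric $g$, and let $\xi\in S_X$. We attach an invariant to each regular pair $(g',B')$ on $U$. We then show that it is the Bauer-Furuta invariant for smooth pairs, and that it is stable under bounded convergence.

We begin with forms. Let $\E$ be the $L^2$ closure of $dC_c^\infty(U;\Lambda^1)$. The cut-offs $\chi_k$ show that $\E$ is the space of exact $L^2$ forms of degree $2$ on $X$. So the coexact primitive is a bounded map $d^{-1}:\E\to L^2_1\subset L^4$. Let $e$ be the $g'$-orthogonal projection onto $\E$. For a $g'$-self-dual form $\omega\in L^2$ put
$$
P\omega=2d^{-1}e\omega,\qquad \Pi\omega=\omega-d^+P\omega=\omega-e\omega-*e\omega .
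$$
The wedge pairing vanishes on $\E$, so $\Pi\omega$ is orthogonal to $\E$. Being self-dual, it is closed.

Fix a splitting $H^2(|X|;\R)=H^+\oplus H^-$ into a positive and a negative subspace. Each class has a unique representative which is $g'$-orthogonal to $\E$, and the self-dual and anti-self-dual parts of that representative are closed. Hence taking the $H^+$-component of the class identifies the closed $g'$-self-dual forms with $H^+$. We regard $\Pi$ as taking values in $H^+$.

Suppose metrics $g_j$ converge boundedly to $g_\infty$. Since $\omega-e_\infty\omega$ is $g_\infty$-orthogonal to $\E$, we have
$$
\|e_j\omega-e_\infty\omega\|_{g_j}^2=\big(\langle\cdot,\cdot\rangle_{g_j}-\langle\cdot,\cdot\rangle_{g_\infty}\big)(\omega-e_\infty\omega,\;e_j\omega-e_\infty\omega).
$$
This tends to $0$ by dominated convergence. Thus $e_j\to e_\infty$ strongly, and for $g_j$-self-dual forms $\omega_j$,
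\begin{equation}\label{forms}
\omega_j\to\omega\text{ in }L^2\quad\Longrightarrow\quad P_j\omega_j\to P_\infty\omega\text{ in }L^4,\quad \Pi_j\omega_j\to\Pi_\infty\omega .
\end{equation}

Next we define the monopole map. Represent $v\in H^1(|X|;\R)$ by a $g$-harmonic form, and put $D_v=D+\rho(iv)$. The based harmonic gauge transformations of $X$ make $\HH(S^+)$ and $L^2(S^\pm)$ into Hilbert bundles over the torus $T=H^1(|X|;\R)/2\pi H^1(|X|;\Z)$. We give $\HH(S^+)$ the norm $\|\psi\|_v^2=\|\psi\|^2+\|D_v\psi\|^2$.

Define the self-dual form $q(\psi)$ by $\rho(iq(\psi))=(\psi\psi^*)_0$. Suppose $w(g',B')\geq-C$, and fix $\kappa>0$ with $\kappa^2>2C$. Choose a smooth function $0<\zeta\leq1$, equal to $1$ on $[0,\kappa^2]$, such that $t\zeta(t)$ is non-decreasing and bounded. Then $\tilde q(\psi)=\zeta(|\psi|^2)q(\psi)$ is uniformly bounded. Set
$$
N(\psi)=\rho(iP\tilde q(\psi))\psi,\qquad
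\Phi(v,\psi)=\big(D_v\psi+N(\psi),\,-\Pi\tilde q(\psi)\big)\in L^2(S^-)\oplus H^+ .
$$

\begin{lem}\label{bound}
A zero of $\Phi$ has $|\psi|\leq\kappa$ and $\|\psi\|_v<R$, where $R$ depends only on the bounds for the pair. This remains true if $P$ is replaced by any bounded linear map into $L^4$ with $dP=2e$ (with $R$ depending on its norm), or if $\zeta$ is replaced by a convex combination of $\zeta$ and $1$.
\end{lem}

\begin{proof}
Put $a=v+P\tilde q(\psi)$. Then $a\in L^4$, $da\in L^2$, $d^+a=\tilde q(\psi)$, and $D_a\psi=0$, where $D_a=D+\rho(ia)$. For compactly supported smooth sections of $S^+$, mollifying $a$ gives
$$
\langle D_a\psi_1,D_a\psi_2\rangle=\langle\nabla_a\psi_1,\nabla_a\psi_2\rangle+\langle(\RR+\rho(id^+a))\psi_1,\psi_2\rangle .
$$
The case $a=0$ shows that $(\RR+C)^{1/2}$ is bounded from $\HH$ to $L^2$. The other terms are continuous on $\HH\subset L^4$. So the identity holds on $\HH$.

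Take $\psi_1=\psi$ and $\psi_2=u\psi$ with $u=\max(0,1-\kappa/|\psi|)$. The section $u\psi$ is a Lipschitz function of $\psi$ with derivative in $L^2$, so it lies in $\HH$. As $u$ is a non-decreasing function of $|\psi|$,
$$
\mathrm{Re}\langle\nabla_a\psi,\nabla_a(u\psi)\rangle=\int u|\nabla_a\psi|^2+|\psi|\langle du,d|\psi|\rangle\geq0 .
$$
Hence
$$
0\geq\int u\big(\tfrac12\zeta(|\psi|^2)|\psi|^2-C\big)|\psi|^2\geq(\tfrac12\kappa^2-C)\int u|\psi|^2 ,
$$
and $u=0$. The bound on $\|\psi\|_v$ follows from $D_v\psi=-N(\psi)$.
\end{proof}

\begin{lem}\label{cpt}
Let regular pairs converge boundedly, and let $\psi_j\in\HH_j$ be bounded with $\psi_j\to\psi$ in $L^2$. Then $N_j(\psi_j)\to N_\infty(\psi)$ in $L^2$, and $\Pi_j\tilde q_j(\psi_j)\to\Pi_\infty\tilde q_\infty(\psi)$.
\end{lem}

\begin{proof}
The forms $\tilde q_j(\psi_j)$ are uniformly bounded and converge in measure, hence in $L^2$. By \eqref{forms}, $a_j=P_j\tilde q_j(\psi_j)$ converges in $L^4$ to $a=P_\infty\tilde q_\infty(\psi)$, and the second assertion holds. The $\psi_j$ are bounded in $L^4$, so $\|\,|a_j-a|\,\psi_j\|\to0$. Writing $a$ as a bounded form plus a form which is small in $L^4$ shows that $\|\,|a|(\psi_j-\psi)\|\to0$.
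\end{proof}

In particular $\Phi$ is a compact perturbation of a family of linear Fredholm operators, and it can be reduced to finite dimensions as in \cite[Section 2]{BF}. We recall the form of the result.

A \emph{model} is an $S^1$-equivariant, fibre-preserving map $f$ from a ball bundle in a Hermitian vector bundle $V\to T$ to $W\oplus H^+$, where $W\to T$ is a complex vector bundle. It must vanish on the zero section and have no zero on the boundary. Models are \emph{equivalent} if they are related by bundle isomorphisms, homotopies through models, and sums with the identity map of a complex vector bundle. An equivalence class determines an equivariant stable cohomotopy class of the Thom spectrum of $V-W$. It also determines numerical invariants, by integration over $f^{-1}(0,\eta)/S^1$ for small $\eta\neq0$. These depend only on the component of $H^+\setminus0$ containing $\eta$. For the monopole map they are the Seiberg-Witten invariants in the corresponding chamber \cite{BF,BK}.

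By Lemmas \ref{limit}, \ref{bound} and \ref{cpt}, there is $\epsilon>0$ with $\|\Phi\|\geq2\epsilon$ on the spheres $\|\psi\|_v=R$. Choose a finite rank subbundle $W\subset L^2(S^-)$, with orthogonal projection $p_W$, such that $W+\mathrm{im}\,D_v$ is everything for all $v$ and $\|N-p_WN\|\leq\epsilon$ on the balls $\|\psi\|_v\leq R$. Then
\begin{equation}\label{model}
f=(D_v+p_WN,\,-\Pi\tilde q)\quad\text{on the $R$-ball of }V=D_v^{-1}(W)
\end{equation}
is a model. Its class does not depend on $W$. It is unchanged by homotopies through compact perturbations which vanish on the zero section and have no zeros on the boundary. It is also unchanged if the ball is replaced by another bounded, convex, invariant neighborhood of the zero set. Denote the class by $\mu(g',B')$.

\begin{lem}\label{smooth}
Suppose $(g',B')$ extends to a smooth pair on $M$, where $M$ is $(X,\xi)$ or $(|X|,\phi(\xi))$. Then $\mu(g',B')$ is the class of the usual monopole map of $M$.
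\end{lem}

\begin{proof}
The orbifolds $M$ and $X$ have the same closed and exact $L^2$ forms on $U$. On either, the $L^2$ de Rham complex is a fine resolution of the constant sheaf, so this identifies their cohomology in the natural way.

The harmonic representatives of $v$ on $M$ and on $X$ differ by $dh_v$, where $h_v$ is Lipschitz and linear in $v$. Multiplication by $e^{ih_v}$ intertwines the resulting bundles and maps, so we may use the harmonic forms of $M$. We may also use the coexact primitive of $M$ to define $P$, since the linear homotopy between the two choices is allowed by Lemma \ref{bound}.

Next we pass from $\HH=L^2_1$ to $L^2_k$, with $k\geq5$. Choose $W$ to consist of smooth sections. The homotopy which replaces $N$ by $(1-s)N+sp_WN$ has no zeros with $\|\psi\|_v=R$. Its zeros with $\|\psi\|_v\leq R$ are bounded in $L^2_k$. Indeed, $\tilde q$ is bounded, so $P\tilde q$ is bounded in every $L^p_1$ with $p<\infty$; the term $p_WN$ is bounded in $C^\infty$; and elliptic bootstrapping applies. So for large $R'$ the homotopy is allowed on $\{\|\psi\|_v\leq R,\ \|\psi\|_{L^2_k}\leq R'\}$. Hence $\Phi$, as a map from $L^2_k$ to $L^2_{k-1}$, also has the model \eqref{model}. By Lemma \ref{bound}, we may now deform $\zeta$ to $1$ without changing the zero set.

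Finally, the usual monopole map, with constant perturbation given by $F_{B'}^+$, is
$$
(v,a,\psi)\mapsto(D_{v+a}\psi,\;d^+a-q(\psi)),
$$
with $a$ coexact. Replacing $a$ by $(1-s)a+sPq(\psi)$ in the first component does not change its zeros. At $s=1$, make the substitution $a\mapsto a+Pq(\psi)$, which is isotopic to the identity. The map becomes the product of $\Phi$ with the linear isomorphism $d^+$ from coexact forms onto $\mathrm{im}\,d^+$. The restriction to $\psi=0$ is unchanged throughout, so chambers are respected.
\end{proof}

\begin{lem}\label{stable}
If regular pairs $(g_j,B_j)$ converge boundedly to $(g_\infty,B_\infty)$, then $\mu(g_j,B_j)=\mu(g_\infty,B_\infty)$ for all large $j$.
\end{lem}

\begin{proof}
We can use the same $\zeta$ and $R$ for all $j\leq\infty$. We can also use the same $\epsilon$. Otherwise there would be a sequence with $\|\psi_j\|_{v_j}=R$ and $\Phi_j(v_j,\psi_j)\to0$, where $j\to\infty$. By Lemmas \ref{limit} and \ref{cpt}, along a subsequence $\psi_j$ and $D_{j,v_j}\psi_j$ would converge strongly, to give a zero of $\Phi_\infty$ of norm $R$. The same lemmas show that the union over $j$ of the images of the $R$-balls under $N_j$ is relatively compact.

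Choose $W$ within $\epsilon$ of this union, and transverse to all $D_{\infty,v}$. Then $W$ is transverse to all $D_{j,v}$ for large $j$. For otherwise there are unit vectors in $\ker D_{j,v_j}^*$ orthogonal to $W$, and by Lemma \ref{limit}(1) they subconverge to such a vector for $j=\infty$. So this one $W$ gives models $f_j$ on bundles $V_j$, for all large $j$ and for $j=\infty$.

If $\lambda>0$ is not an eigenvalue of $D_\infty$, the spectral projections of the full Dirac operators for $[-\lambda,\lambda]$ converge in norm, by Lemma \ref{limit}(2). The index is the trace of the grading on the range of this projection. Hence the indices agree for large $j$, and so do the ranks of $V_j$ and $V_\infty$.

Embed $V_j$ isometrically in $L^2(S^+)\oplus W$ by $\psi\mapsto(\psi,D_{j,v}\psi)$. Since $W$ has finite rank, Lemma \ref{limit}(1) shows that any sequence of unit vectors in the $V_j$ subconverges in norm to a unit vector in $V_\infty$. The ranks being equal, $V_j\to V_\infty$ uniformly over $T$. The unitary part of the orthogonal projection then identifies $V_\infty$ with $V_j$. Under this identification $f_j\to f_\infty$ uniformly, by Lemma \ref{cpt}. As $|f_\infty|\geq\epsilon$ on the boundary, the linear homotopy from $f_j$ to $f_\infty$ is a homotopy of models for large $j$.
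\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The structure on $|X|$ and the map $\phi$ were given in Section 2. Take the pairs of Proposition \ref{approx}. Choose $j$ large, and then $k$ large. By Lemma \ref{stable},
$$
\mu(g,B)=\mu(g_j,B_j)=\mu(g_{jk},B_{jk}).
$$
By Lemma \ref{smooth}, the left side is the class of the monopole map of $(X,\xi)$, and the right side is that of $(|X|,\phi(\xi))$. This class determines the Bauer-Furuta invariant and the Seiberg-Witten invariants in each chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(2)]
The invariant $SW_Y(\xi)$ equals the invariant of $S^1\times Y$ for the pull-back of $\xi$, because the energy identity forces each solution on $S^1\times Y$ to be pulled back from $Y$. See \cite{D,Bal}; that argument does not involve the shape of the singular set. We have $b_2^+(S^1\times Y)=b_1(Y)$, and for $b_1=1$ the two chambers correspond to the two orientations of $H^1(|Y|;\R)$. Finally $|S^1\times Y|=S^1\times|Y|$, and $\phi$ commutes with pull-back. So Theorem \ref{t4} applies.
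\end{proof}

\section{Proof of Theorem \ref{t3}: case $b_1=0$}

We recall Manolescu's construction \cite{Man}, in the form given in \cite[Section 2]{LM2}. It uses only Hodge theory, Sobolev inequalities and elliptic estimates, and applies to orbifolds without change.

Fix a smooth pair $(g,B)$ on $Y$. Let $\V$ be the $L^2$ completion of $i\ker d^*\oplus\Gamma(S)$, and let $\pi$ be the orthogonal projection of $1$-forms onto $i\ker d^*$. Put
$$
l(a,\psi)=(*da,D\psi),\qquad c(a,\psi)=\big(\pi\tau(\psi),\,\rho(a)\psi+\sigma(\psi)\psi\big).
$$
Here $\tau(\psi)=\rho^{-1}(\psi\psi^*)_0$, and $\sigma(\psi)$ is the function of mean zero with $d\sigma=(1-\pi)\tau$. Let $\V^\lambda$ be the sum of the eigenspaces of $l$ with eigenvalues in $[-\lambda,\lambda]$, and let $p^\lambda$ be the projection onto it.

Fix $k\geq5$ and a large ball in $L^2_k$. For large $\lambda$ this ball is an isolating neighborhood for the flow $\dot x=-(l+p^\lambda c)x$ on $\V^\lambda$ \cite[Proposition 3]{Man}. The spectrum $SWF(Y,\xi,g,B)$ is its $S^1$-equivariant Conley index, desuspended by the negative eigenspaces in $\V^\lambda$. In \cite{Man} the connection $B$ is flat. A general $B$ amounts to perturbing the equations by an exact $2$-form, and the bounds are uniform on compact families of pairs. So the continuation argument of \cite{Man} shows that a change of $(g,B)$ changes the spectrum only by a suspension by a multiple of $\C$. We write $SWF(Y,\xi)$ for the spectrum up to such suspensions.

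\begin{prop}\label{floer}
Let $Y_j$ be closed $Spin^c$ $3$-orbifolds with $b_1=0$ which contain the regular set $U$ of $Y$ with full measure. Let $(g_j,B_j)$ be smooth pairs on $Y_j$ which converge boundedly on $U$ to $(g,B)$, and suppose $Ric(g_j)\geq-C$. Then for large $j$ the spectra of $Y_j$ and $Y$ agree up to suspension by a multiple of $\C$.
\end{prop}

\begin{proof}
Write $Y_\infty=Y$. Constants below are independent of $j\leq\infty$.

\emph{Step 1: linear estimates.} Lemma \ref{limit} applies to the spinor Dirac operators. It also applies to the operators $(h,a)\mapsto(d^*a,dh+*da)$ on $\Lambda^0\oplus\Lambda^1$, for which $\RR=0\oplus Ric$. The closure of the exact $1$-forms is independent of $j$, so $\pi_j\to\pi_\infty$ strongly, by the argument for \eqref{forms}. The resolvents are compact and converge in norm. Hence the resolvents of $l_j$, extended by zero on $\V_j^\perp$, converge in norm. So do the projections $p_j^\lambda$, if $\pm\lambda$ are not eigenvalues of $l_\infty$. Since $b_1=0$, the eigenvalues of $*d$ on $\ker d^*$ stay uniformly away from $0$.

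Put $\|x\|_{j,s}=\|(1+l_j^2)^{s/2}x\|$. By \eqref{sob}, $\|x\|_{L^6}\leq C\|x\|_{j,1}$. Decompose $x$ dyadically in the spectrum of $|l_j|$, and apply $\|x\|_{L^4}\leq\|x\|^{1/4}\|x\|_{L^6}^{3/4}$ to each piece. Since $4/5>3/4$, summing gives
\begin{equation}\label{l4}
\|x\|_{L^4}\leq C\|x\|_{j,4/5}.
\end{equation}
The Sobolev inequality gives $\|\sigma(\psi)\|_{L^6}\leq C\|\psi\|_{L^4}^2$. Therefore
\begin{equation}\label{cbd}
\|c_j(x)\|\leq C(\|x\|_{L^4}^2+\|x\|_{L^4}^3),
\end{equation}
and $c_j(x_j)\to c_\infty(x)$ in $L^2$ whenever $x_j\to x$ in $L^4$.

If $x:\R\to\V_j$ is a bounded solution of $\dot x+l_jx=y$, then
\begin{equation}\label{green}
\sup_t\|x\|_{j,9/10}\leq C\big(\sup_t\|x\|+\sup_t\|y\|\big).
\end{equation}
This is clear on the spectral subspace $|l_j|\leq1$. Where $l_j>1$ we have $x(t)=\int_0^\infty e^{-sl_j}y(t-s)\,ds$, and the norm of $(1+l_j^2)^{9/20}e^{-sl_j}$ is at most $Cs^{-9/10}e^{-s/2}$, which is integrable. The part $l_j<-1$ is symmetric. For the $1$-form component the term $\sup\|x\|$ may be dropped, because of the uniform spectral gap.

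\emph{Step 2: a uniform bound for true trajectories.} We claim there is $R$ such that each solution of $\dot x=-(l_j+c_j)x$ on $\R$ which is bounded in $\|\cdot\|_{j,4/5}$ satisfies $\|x(t)\|_{j,4/5}<R$.

On the fixed orbifold $Y_j$, iterating \eqref{green} with Sobolev multiplication shows that $x=(a,\psi)$ is smooth with all derivatives bounded. The form $a+\sigma\,dt$ and the spinor $\psi$ solve the Seiberg-Witten equations on $\R\times Y_j$, with constant perturbation given by $F_{B_j}^+$. So
$$
\tfrac12 d^*d|\psi|^2+w(g_j,B_j)|\psi|^2+c_0|\psi|^4\leq0
$$
for a universal constant $c_0>0$. After passing to a limit of translates, the supremum of $|\psi|$ is attained. Hence $|\psi|\leq C$. Now \eqref{green}, applied to $\dot a+*da=-\pi\tau(\psi)$, bounds $a$. Applied to $\dot\psi+D\psi=-\rho(a)\psi-\sigma\psi$, it bounds $\psi$. This proves the claim.

\emph{Step 3: uniform isolation.} There is $\lambda_0$ with the following property, for all $j\leq\infty$. Let $p$ be a convex combination of projections $p_j^\lambda$ with $\lambda\geq\lambda_0$. Then a solution of $\dot x=-(l_j+pc_j)x$ on $\R$ with $\|x(t)\|_{j,4/5}\leq2R$ for all $t$ satisfies $\|x(t)\|_{j,4/5}<R$ for all $t$.

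Suppose not. We get solutions $x_n$, for indices $j_n$ and cut-offs tending to infinity, with $\|x_n(0)\|_{j_n,4/5}\geq R$. We may assume that $j_n$ is constant or tends to $\infty$; call its limit $j$. By \eqref{l4}, \eqref{cbd} and \eqref{green}, the $x_n$ are uniformly bounded in $\|\cdot\|_{j_n,9/10}$. So for fixed $\lambda$, the parts $(1-p^\lambda_{j_n})x_n$ are $O(\lambda^{-1/10})$ in the $4/5$-norm, hence in $L^4$. The parts $p^\lambda_{j_n}x_n$ are uniformly Lipschitz in $t$, are bounded in $L^6$, and lie in convergent finite-dimensional subspaces.

By the Arzel\`a-Ascoli theorem, a subsequence converges in $L^4$, locally uniformly in $t$, and the $4/5$-norms converge as well. By Step 1 the limit $x$ solves $\dot x=-(l_j+c_j)x$ in each eigenspace. It is bounded by $2R$ and has $\|x(0)\|_{j,4/5}\geq R$. This contradicts Step 2.

\emph{Step 4: the Conley indices.} For $\lambda\geq\lambda_0$, the ball $\|x\|_{j,4/5}\leq2R$ in $\V_j^\lambda$ is thus an isolating neighborhood. Let $I_j^\lambda$ be its Conley index. For $\lambda'>\lambda$, Step 3 allows us to deform $p_j^{\lambda'}c_j$ linearly to $p_j^\lambda c_j$ on $\V_j^{\lambda'}$. The new modes then evolve linearly and vanish on the invariant set. So, as in \cite{Man}, $I_j^{\lambda'}$ is the suspension of $I_j^\lambda$ by the new negative eigenspaces.

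For fixed $j$ and large $\lambda$, our ball isolates the same invariant set as a large $L^2_k$ ball. In one direction, bootstrapping \eqref{green} on $Y_j$ bounds its trajectories in $L^2_k$, independently of $\lambda$. In the other, trajectories in an $L^2_k$ ball subconverge to true trajectories as $\lambda\to\infty$, so they lie in our ball by Step 2. Hence $I_j^\lambda$ computes the spectrum of $Y_j$ for every $\lambda\geq\lambda_0$.

Fix such a $\lambda$, with $\pm\lambda$ not eigenvalues of $l_\infty$. For large $j$, orthogonal projection gives an $S^1$-equivariant isomorphism $\V^\lambda_\infty\to\V^\lambda_j$. By Step 1, under these isomorphisms the vector fields and the norms converge uniformly on bounded sets. An isolating neighborhood and its Conley index persist under small perturbations of the flow, so $I_j^\lambda\simeq I_\infty^\lambda$ for large $j$. The negative eigenspaces of $*d$ in $\V_j^\lambda$ and $\V_\infty^\lambda$ have the same dimension, and the other negative eigenspaces are sums of copies of $\C$. The proposition follows.
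\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(3)]
Let $Y'$ be obtained by erasing the first axis of Lemma \ref{groups}. Lemma \ref{edge}, with $\delta\to0$, gives pairs on $Y_j=Y'$ which satisfy the hypotheses of Proposition \ref{floer}. So $SWF(Y,\xi)$ and $SWF(Y',\xi')$ agree. Starting from any smooth pair on $Y'$, repeat the argument for the second axis. This gives $SWF(|Y|,\phi(\xi))$.
\end{proof}

\section{Examples and application: finite group actions}

\begin{exm}
Let $\Sigma Y$ be any embedded theta graph with multiplicities $2,2,\alpha$, and let $\gamma$ be the circle formed by the first two edges. For even $\alpha$ there is no $Spin^c$-structure. For odd $\alpha$, each $\xi_0\in S_{|Y|}$ has two preimages $\xi_\pm$, and
$$
c_1(\det\xi_\pm)=c_1(\det\xi_0)\pm\tfrac12PD(\gamma).
$$
Both have the Seiberg-Witten invariant of $\xi_0$ if $b_1\geq1$, and its Floer spectrum if $b_1=0$. Neither $\alpha$ nor the position of the third edge has any effect.
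\end{exm}

\begin{exm}
Let $X$ be $\C P^2$ with multiplicity $2$ along a smooth sextic, so that $X$ is the quotient of a K3 surface by an involution. The two lifts of the involution to the $Spin^c$-structure with $c_1=0$ give two structures $\xi_\pm$ on $X$, with weights $\pm\frac12$. By \eqref{c1}, $c_1(\det\phi(\xi_\pm))$ is $\pm3$ times the hyperplane class. In either chamber, the invariants of $\C P^2$ for these two classes are $0$ and $\pm1$, in some order. So Theorem \ref{t4} gives an odd total count of symmetric solutions, consistent with the invariant $1$ of the K3 surface.
\end{exm}

\begin{proof}[Proof of Corollary \ref{cor}]
Use a $G$-invariant pair on $\tilde X$. The $G$-invariant forms and spinors on $\tilde X$ are the forms and spinors on the orbifold $X$, and the monopole map restricts to that of $X$. So the reduced invariant is $SW_X(\xi)$, and (1) follows from Theorem \ref{t4}.

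In dimension $3$, the $G$-fixed subspace of each finite-dimensional approximation for $\tilde X$ is the corresponding approximation for $X$. The fixed sets of an $(S^1\times G)$-equivariant index pair form an index pair for the restricted flow, exactly as for free actions in \cite[Section 3]{LM2}. Thus the $G$-fixed part of the spectrum is a formal suspension of $SWF(X,\xi)$, and Theorem \ref{t3}(3) gives (2). For a prime cyclic branched cover of a knot in $S^3$ we have $|X|=S^3$, whose Floer spectrum is a sphere.
\end{proof}

\end{document}
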